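\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GZip}{G\text{-}\mathtt{Zip}}
\newcommand{\GF}{G\text{-}\mathtt{ZipFlag}}
\newcommand{\pha}{\mathsf{pHa}}
\newcommand{\zip}{\mathsf{zip}}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inn}{int}

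\title{Partial Hasse invariants and flag strata of minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imai and Koskivirta determined when the weights of automorphic forms on the stack of $G$-zips are spanned by those of partial Hasse invariants. Their theorem concerns the closure of the open stratum of the stack of zip flags. We study the same question for every flag stratum $\Fcal_w$, and relate it to the length of $w$ in its orbit under a twisted conjugation. For groups of inner type $A$, and in several cases of small rank, we prove that partial Hasse invariants span the cones of all cyclic shifts of $w$ if and only if $w$ has minimal length. For an arbitrary group, we prove that minimality is necessary, we settle all closed Bruhat strata, and we determine the dominant part of the cone for some stratum in every orbit. There is no restriction on the characteristic.
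\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the weights of mod $p$ automorphic forms on the strata of flag spaces. Let $G$ be a connected reductive group over $\FF_q$, and let $\mu$ be a cocharacter of $G$ over $k=\overline{\FF}_q$, with centralizer $L$. The stack of $G$-zips $\GZip^\mu$ (see \cite{PWZ}) is a group-theoretic model for the special fiber of a Shimura variety. It carries automorphic vector bundles $\Vcal_I(\lambda)$, where $\lambda$ is a character of a maximal torus $T$ and $I$ is the set of simple roots of $L$. The saturated cone generated by the weights of their nonzero sections is the zip cone $\Ccal_{\zip}$. It contains the cone $\Ccal_{\pha}$ of partial Hasse invariants.

For Hilbert modular varieties, partial Hasse invariants span all weights, by Diamond--Kassaei \cite{DK} and Goldring--Koskivirta \cite{GK18}. Imai and Koskivirta found the group-theoretic condition behind this phenomenon. They proved in \cite[Theorem~1]{IK} that
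\begin{equation}\label{eq-IK}
\Ccal_{\zip}=\Ccal_{\pha}\quad\Longleftrightarrow\quad \sigma(I)=I\ \text{ and }\ \sigma=-w_{0,I}\text{ on }I.
\end{equation}
Here $\sigma$ is the Frobenius, and $w_{0,I}$ is the longest element of the Weyl group $W_I$ of $L$.

Automorphic forms can be viewed as sections of line bundles on the stack of zip flags $\GF^\mu$ of \cite{GK19}. This stack has a stratification $(\Fcal_w)_{w\in W}$ indexed by the Weyl group of $G$. Each closure $\overline{\Fcal}_w$ has its own partial Hasse invariants and its own cone of weights of sections. We obtain saturated cones
\[
\Ccal_{\pha,w}\subset\Ccal_{\zip,w}\subset X^*(T),
\]
and we say that $w$ \emph{has the Hasse property} if they are equal. Thus \eqref{eq-IK} decides the Hasse property for the longest element $w_0$.

The other strata matter because vanishing theorems on Shimura varieties are proved by induction along them. Goldring--Koskivirta \cite{GK22} call a flag stratum of a Shimura variety \emph{Hasse-regular} if its cone of weights is $\Ccal_{\pha,w}$. This forces $w$ to have the Hasse property. Hasse-regularity is known for the admissible strata of Hilbert modular varieties \cite[Theorem~4.2.3]{GK18}, and for $w\leq w_{0,I}w_0$ in signature $(n-1,1)$ at a split prime \cite[Theorem~3]{GK22}. Vanishing theorems for all strata in type $A_1$ are given in \cite{Kos}. We are not aware of a criterion for general groups beyond \eqref{eq-IK}.

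We now state our results. Put $\theta=w_0\sigma w_{0,I}$, $J=\theta(I)$ and $\tau_w=w\theta$. The group $W_I$ acts on $W$ by $y\cdot w=yw\theta(y)^{-1}$. We call $w$ \emph{minimal} if it has minimal length in its orbit. A \emph{cyclic shift} of $w$ is an element obtained from $w$ by a sequence, possibly empty, of length-preserving moves $v\mapsto s_\alpha\cdot v$ with $\alpha\in I$. Write $N(w)$ for the set of positive roots $\alpha$ such that $w^{-1}\alpha$ is negative.

\begin{thmIntro}\label{thm1}
Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $G^{\rm ad}$ is a product of Weil restrictions of groups $\mathrm{PGL}_n$;
\item every simple factor of $L$ has type $A_1$, $A_2$, $A_3$ or $B_2$.
\end{enumerate}
Then, for every $w\in W$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item Every cyclic shift of $w$ has the Hasse property.
\item The element $w$ is minimal.
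\end{enumerate}
In that case, if $\tau_w^m=1$ with $m\geq1$, then
\[
\Ccal_{\zip,w}=\Big\{\lambda\in X^*(T)\ \Big|\ \sum_{i=0}^{m-1}q^i\langle\lambda,\tau_w^i\alpha^\vee\rangle\leq0\ \text{ for all }\alpha\in N(w)\Big\}.
\]
The implication {\rm(i)}$\Rightarrow${\rm(ii)} holds for every pair $(G,\mu)$.
\end{thmIntro}

Case (a) contains the groups of unitary Shimura varieties of any rank and signature at split primes. Case (b) contains the Siegel groups of genus at most $4$, and the unitary groups of signature $(r,s)$ with $r,s\leq4$ at inert primes.

For a general group, we attach to each minimal $w$ a Levi subgroup $H$ and an element $x$ of its Weyl group, which we call the \emph{core} of $w$ (Section~\ref{sec-core}). We can treat the cores that are \emph{products of half-turns} (Definition~\ref{def-half}). This class contains the identity, the twisted Coxeter elements of Frobenius-stable standard parabolic subgroups, and the elements $x$ for which $\tau_w$ acts by $-1$ on the roots of $H$.

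\begin{thmIntro}\label{thm2}
Let $(G,\mu)$ be arbitrary, and let $w\in W$.
\begin{enumerate}[\rm(1)]
\item If $\ell(s_\alpha\cdot w)<\ell(w)$ for some $\alpha\in I$, then $w$ does not have the Hasse property.
\item If $w$ is minimal and its core is a product of half-turns, then $w$ has the Hasse property.
\item If $w$ is the longest element of $W_IwW_J$, then $w$ has the Hasse property if and only if $\tau_w\alpha=-\alpha$ for all $\alpha\in I$.
\end{enumerate}
\end{thmIntro}

In (3), $\overline{\Fcal}_w$ is the preimage of a closed Bruhat stratum of $\GZip^\mu$ in the sense of \cite{Wed}. For $w=w_0$ one has $\tau_w=\sigma w_{0,I}$, so (3) contains \eqref{eq-IK}, with an independent proof. Part (1) is an obstruction to Hasse-regularity for every Shimura variety with a smooth surjective map to $\GZip^\mu$.

The weights of automorphic vector bundles lie in the cone $X^*_{+,I}(T)$ of $I$-dominant characters. For these weights, our last result needs no condition on the core.

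\begin{thmIntro}[Theorem~\ref{thm-dominant}]\label{thm3}
Let $(G,\mu)$ be arbitrary. Every $W_I$-orbit in $W$ contains a minimal element $w$ such that
\[
\Ccal_{\zip,w}\cap X^*_{+,I}(T)=\Ccal_{\pha,w}\cap X^*_{+,I}(T).
\]
\end{thmIntro}

We expect that, for every $(G,\mu)$, an element has the Hasse property exactly when it is minimal. Our results fall short of this in two respects. First, we do not prove the Hasse property for all cores, although Theorem~\ref{thm-centered} reduces it to a statement on Newton polytopes. Second, for a nonminimal $w$, we show in general only that it fails for some cyclic shift of $w$.

We explain the method. A power of any section is the product of a rational partial Hasse invariant and an invariant function $g$ on the open stratum. The point is to show that $g$ cannot vanish along a boundary divisor. For central $\mu$, the strata are quotients of Deligne--Lusztig varieties, and $g$ is a Laurent polynomial in the coordinates of Lusztig \cite{Lus}. We show that its Newton polytope contains the origin. Minimality enters through a positivity statement (Lemma~\ref{lem-pos}), which we prove by the classical device of counting sign changes. The general case is then reduced to the core, which plays the role of the Levi subgroup attached to a zip stratum in \cite{PWZ}.

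Section~\ref{sec-prelim} fixes notation and sets up rules for computing degrees. Section~\ref{sec-min} studies minimal elements and proves that minimality is necessary. Section~\ref{sec-central} treats central cocharacters. The three theorems are proved in Section~\ref{sec-main}, and Section~\ref{sec-ex} gives examples.

\section{Preliminaries on flag strata}\label{sec-prelim}

\subsection{Notation}
We use the conventions of \cite[Section~2]{IK}. Let $(B,T)$ be a Borel pair over $\FF_q$ such that $T\subset L$ and $B$ lies in the parabolic $P=P_-(\mu)$. Write $\Phi\supset\Phi^+\supset\Delta$ for the roots, the positive roots and the simple roots. \emph{The roots of $B$ are the negative ones}, so $\mu$ is dominant. Let $U$ be the unipotent radical of $B$. Fix parametrizations $u_\alpha\colon\GG_{\rm a}\to U_\alpha$ of the root groups, and representatives $\dot w$ of the elements $w\in W$. For $K\subset\Delta$, write $L_K$, $\Phi_K$, $W_K$ for the standard Levi subgroup, its roots and its Weyl group. Put
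\[
U_w=\prod_{\alpha\in N(w)}U_{-\alpha},\qquad\text{so that}\qquad BwB=U_w\dot wB=B\dot wU_{w^{-1}}.
\]

Let $\varphi$ be the Frobenius endomorphism, and let $z=\sigma(w_{0,I})w_0$. Then $\theta=z^{-1}\sigma$ and $J=\theta(I)\subset\Delta$. The isogeny $\psi=\inn(\dot z^{-1})\circ\varphi\colon L\to L_J$ maps $B\cap L$ onto $B\cap L_J$. It satisfies $\psi\circ\delta=q\theta\delta$ for $\delta\in X_*(T)$. We write $\tau$ for $\tau_w$ when $w$ is fixed. This is an automorphism of finite order of the root datum, and $\tau_{y\cdot w}=y\tau_wy^{-1}$ for $y\in W_I$.

\subsection{Partial Hasse invariants}
Translating the description of \cite[Section~2.5]{IK} on the right by $\dot z$, we have
\[
\GF^\mu=[E'\backslash G],\qquad E'=\{(a,b)\in B\times B\mid\psi(\bar a)=\bar b\},\qquad \Fcal_w=[E'\backslash BwB].
\]
Here $\bar a\in L$ and $\bar b\in L_J$ are the Levi components. A regular function $f$ on $BwB$ has \emph{weight} $\lambda$ if $f(ayb^{-1})=\lambda(a)f(y)$ for all $(a,b)\in E'$. It is \emph{invariant} if it has weight $0$. The cone $\Ccal_{\zip,w}$ consists of the $\lambda$ having a positive multiple which is the weight of a nonzero function regular on $\overline{BwB}$.

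For $\chi\in X^*(T)$, define a unit $f_\chi$ on $BwB$ by $f_\chi(ut\dot wu')=\chi(t)$, where $u,u'\in U$ and $t\in T$. Its weight is
\[
h_w(\chi)=\chi-q\tau^{-1}\chi .
\]
The map $h_w$ is invertible over $\QQ$, and for every root $\alpha$ we have
\begin{equation}\label{eq-eps}
\langle h_w^{-1}(\lambda),\alpha^\vee\rangle=\langle\lambda,\epsilon_\alpha\rangle,\qquad\text{where }\epsilon_\alpha=(1-q\tau)^{-1}\alpha^\vee .
\end{equation}
The partial Hasse invariants of $w$ are the $f_\chi$ that extend to $\overline{BwB}$, and $\Ccal_{\pha,w}$ is the saturation of the set of their weights. The variety $\overline{BwB}$ is normal (see \cite{RR}). Its boundary divisors are the $\overline{Bs_\alpha wB}$ with $\alpha\in N(w)$ and $\ell(s_\alpha w)=\ell(w)-1$. By Chevalley's formula \cite[Theorem~2.2.1]{GK19}, $f_\chi$ has order $\langle\chi,\alpha^\vee\rangle$ along such a divisor.

Let $w=s_1\cdots s_n$ be a reduced word, with $s_j=s_{\beta_j}$. The elements of $N(w)$ are the roots $\alpha_j=s_1\cdots s_{j-1}\beta_j$. Put
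\[
\mathbf u(z_1,\dots,z_n)=u_{\beta_1}(z_1)\cdots u_{\beta_n}(z_n)\in\overline{BwB}.
\]
For $c\neq0$ and a suitable $\dot s_\beta$, one has $u_\beta(c)\in U\beta^\vee(c)\dot s_\beta U$. Hence $\mathbf u$ maps $\GG_{\rm m}^n$ to $BwB$, and up to a nonzero constant,
\begin{equation}\label{eq-monomial}
f_\chi\circ\mathbf u=\prod_{j}z_j^{\langle\chi,\alpha_j^\vee\rangle}.
\end{equation}
Together with Chevalley's formula, this gives
\begin{equation}\label{eq-pha}
\Ccal_{\pha,w}=\{\lambda\in X^*(T)\mid\langle\lambda,\epsilon_\alpha\rangle\geq0\ \text{ for all }\alpha\in N(w)\}.
\end{equation}

\subsection{Degrees}
Let $\Omega$ be an algebraic closure of $k((\zeta^{-1}))$, and let $\deg$ be the negative of its valuation, with $\deg\zeta=1$. Let $\Ocal\subset\Omega$ be the valuation ring. Fix compatible roots of $\zeta$, so that $\delta(\zeta)$ is defined for all $\delta\in X_*(T)_\QQ$. From now on, cocharacters are allowed to be rational. For $v\in W$ and a cocharacter $\delta$, put
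\[
[v]=B(\Ocal)\,\dot v\,B(\Ocal),\qquad[\delta]=B(\Ocal)\,\delta(\zeta)\,B(\Ocal).
\]
One has $[v][v']=[vv']$ when the lengths add. For a function $f$ on $BwB$ and a set $S\subset(BwB)(\Omega)$, put $\deg_f(S)=\sup_{y\in S}\deg f(y)$.

\begin{lemma}\label{lem-move}\leavevmode
\begin{enumerate}[\rm(1)]
\item If $\langle\alpha,\delta\rangle\geq0$ for all $\alpha\in N(v)$, then $[\delta][v]=[v][v^{-1}\delta]$.
\item Let $g$ be invariant, and let $S$ be stable under $B(\Ocal)$ on both sides. Then
\[
\deg_g([\delta]S)=\deg_g(\delta(\zeta)S)=\deg_g(S[q\theta\delta]).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), conjugation by $\delta(\zeta)$ maps $U_v(\Ocal)$ into itself, and conjugation by $(v^{-1}\delta)(\zeta)^{-1}$ maps $U_{v^{-1}}(\Ocal)$ into itself. So both sides equal $B(\Ocal)\delta(\zeta)\dot vB(\Ocal)$.

For (2), both projections $E'(\Ocal)\to B(\Ocal)$ are surjective, because $\Ocal$ is perfect. By invariance, an outer factor $B(\Ocal)$ can therefore be moved to the other end, where $S$ absorbs it. Finally, $g(\delta(\zeta)y)=g(y\,(q\theta\delta)(\zeta))$.
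\end{proof}

Let $g\neq0$ be invariant, and let $w=v_1\cdots v_r$ with lengths adding. Then
\begin{equation}\label{eq-laurent}
g\big(\delta_1(\zeta)y_1\cdots\delta_r(\zeta)y_r\big),\qquad y_j\in Bv_jB,
\end{equation}
is a Laurent polynomial in a root of $\zeta$, whose coefficients are regular functions of the $y_j$. Its degree is $\deg_g([\delta_1][v_1]\cdots[\delta_r][v_r])$. In particular, this number is positively homogeneous in $(\delta_1,\dots,\delta_r)$. Put $d_g(\delta)=\deg_g([\delta][w])$. Lemma~\ref{lem-move} gives
\begin{equation}\label{eq-period}
d_g(\tau^{-1}\delta)=q\,d_g(\delta)\qquad\text{if }\langle\alpha,\delta\rangle\geq0\text{ for all }\alpha\in N(w).
\end{equation}

\section{Elements of minimal length}\label{sec-min}

\subsection{A positivity lemma}
Let $\Sigma\subset\Phi$ be a root subsystem stable under an automorphism $\tau$ of finite order of the root datum. The \emph{length} of a positive system $\Psi\subset\Sigma$ is the number of $\alpha\in\Psi$ with $\tau^{-1}\alpha\notin\Psi$. It is half the total number of sign changes along the $\tau$-orbits in $\Sigma$, each orbit being read cyclically. We call $\Psi$ \emph{minimal} if no positive system has smaller length.

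\begin{lemma}\label{lem-pos}
Let $\Psi$ be minimal, and let $\lambda\in X^*(T)_\RR$ be $\Psi$-dominant. For $0<t<1$, put $\lambda_t=(1-t\tau)^{-1}\lambda$.
\begin{enumerate}[\rm(1)]
\item If $\lambda$ and $\lambda_t$ are regular for $\Sigma$, then the positive system defined by $\lambda_t$ is minimal.
\item If $\alpha\in\Psi$ and $\tau^{-1}\alpha\notin\Psi$, then $\langle\lambda_t,\tau^{-1}\alpha^\vee\rangle\leq0$.
\item For such an $\alpha$, the vector $(1-q\tau)^{-1}\alpha^\vee$ is a nonnegative combination of $\Psi^\vee$, and $(1-t\tau)^{-1}\alpha$ is a nonnegative combination of $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity, we may assume in (2) that $\lambda$ and $\lambda_t$ are regular. On the orbit of a root $\beta$, put $a_m=\langle\lambda,\tau^m\beta^\vee\rangle$ and $b_m=\langle\lambda_t,\tau^m\beta^\vee\rangle$. Then
\begin{equation}\label{eq-rolle}
a_m=b_m-tb_{m-1}.
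\end{equation}
Call $m$ \emph{initial} if $b_{m-1}b_m<0$. At an initial index, $a_m$ has the sign of $b_m$. So $(a_m)$ changes sign at least once between two consecutive initial indices $m<m'$. It thus has at least as many sign changes as $(b_m)$. Since $\Psi$ is minimal, the two numbers agree on every orbit. This proves (1).

It follows that $(a_m)$ has constant sign if there is no initial index. Otherwise, it changes sign exactly once between $m$ and $m'$, say from $l-1$ to $l$, where $m<l\leq m'$. Then $a_{l-1}$, $a_m$, $b_m$ and $b_{l-1}$ all have the same sign. Thus $a_{l-1}<0<a_l$ implies $b_{l-1}<0$, which is (2).

For $t=1/q$ we have $\langle\lambda,(1-q\tau)^{-1}\alpha^\vee\rangle=-t\langle\lambda_t,\tau^{-1}\alpha^\vee\rangle\geq0$ for all dominant $\lambda$. This is the first assertion of (3). For the second, apply (2) to the dual root system, the automorphism $\tau^{-1}$ and the positive coroot $-\tau^{-1}\alpha^\vee$.
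\end{proof}

The affineness criterion of Deligne--Lusztig \cite[Theorem~9.7]{DL} asks for one strictly dominant weight that is positive on the vectors $\epsilon_\alpha$. It was studied for minimal length elements by Orlik--Rapoport \cite{OR} and He \cite{He08}. Part (3) says that every strictly dominant weight has this property.

\subsection{The core}\label{sec-core}
Fix $w\in W$. Put $\Phi_0=\bigcap_m\tau^m\Phi_I$, and let $W_0$ be its Weyl group. Choose a rational number $0<\varepsilon<1/q$, and put
\[
\gamma=(1-\varepsilon\tau^{-1})^{-1}\mu,\qquad\text{so that}\qquad\langle\beta,\gamma\rangle=\sum_{m\geq0}\varepsilon^m\langle\tau^m\beta,\mu\rangle .
\]
This number is zero for $\beta\in\Phi_0$. We take $\varepsilon$ so small that, for $\beta\notin\Phi_0$, it has the sign of the first root among $\beta,\tau\beta,\tau^2\beta,\dots$ that lies outside $\Phi_I$. Note that
\begin{equation}\label{eq-scale}
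\langle\tau\beta,\gamma\rangle=\varepsilon^{-1}\langle\beta,\gamma\rangle\qquad\text{for }\beta\in\Phi_I.
\end{equation}

\begin{lemma}\label{lem-core}\leavevmode
\begin{enumerate}[\rm(1)]
\item If $w$ is minimal, then $\Phi_0\cap\Phi^+$ is a minimal positive system of $\Phi_0$, and $\langle\alpha,\gamma\rangle>0$ for all $\alpha\in N(w)\setminus\Phi_0$.
\item Every orbit contains a minimal element $w$ such that $N(w)\setminus\Phi_0$ is stable under $W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in W_I$ and $\Psi=y^{-1}\Phi^+$. The systems $\Psi$ obtained in this way are all the positive systems containing $\Phi^+\setminus\Phi_I$. Since $\theta^{-1}(-\Phi^+)=w_{0,I}\Phi^+$, we have
\begin{equation}\label{eq-inv}
y^{-1}N(y\cdot w)=\{\alpha\in\Psi\mid\tau^{-1}\alpha\in(\Phi_I\setminus\Psi)\cup(\Phi^+\setminus\Phi_I)\}.
\end{equation}
A \emph{string} is a sequence $\beta_0,\dots,\beta_r$ with $r\geq1$ and $\beta_i=\tau^i\beta_0$, in which exactly the first and last terms lie outside $\Phi_I$. Attach to it the signs
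\[
-\sgn\beta_0,\ \sgn\beta_1,\ \dots,\ \sgn\beta_r,
\]
taken with respect to $\Psi$. The first and last signs do not depend on $\Psi$. By \eqref{eq-inv}, $2\ell(y\cdot w)$ is the total number of sign changes in the strings and in the $\tau$-orbits of $\Phi_0$.

Take for $\Psi$ the union of $\{\beta\mid\langle\beta,\gamma\rangle>0\}$ and a minimal positive system of $\Phi_0$. In each string, $\beta_1,\dots,\beta_r$ then have the same sign. So each string has at most one sign change, which is the least possible number given its ends. Hence $y\cdot w$ is minimal. For a root outside $\Phi_0$, membership in $\Psi$ and membership in $\Phi_I$ are unchanged by $W_0$. As $\tau$ normalizes $W_0$, assertion (2) follows from \eqref{eq-inv}.

If $w$ itself is minimal, then $\Phi^+$ must also attain the minimum on $\Phi_0$ and on every string. A root $\alpha\in N(w)\setminus\Phi_0$ occurs in a string just after a change from $-$ to $+$. There is no further change, so the last root of that string is positive. This proves (1).
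\end{proof}

Let $H$ be the centralizer of $\gamma$. Its root system is $\Phi_0$. Put $B_H=B\cap H$. The \emph{core} of $w$ is the element $x\in W_0$ such that ${}^xB_H={}^wB\cap H$. Its set of inversions in $\Phi_0$ is $N(w)\cap\Phi_0$.

Put $\dot v=\dot x^{-1}\dot w$. By Lang's theorem, $F=\inn(\dot v\dot z^{-1})\circ\varphi$ is the Frobenius of an $\FF_q$-structure on $G$. It preserves $H$, $B_H$ and $T$, and we view $H$ as a group over $\FF_q$ by means of $F$. If $\sigma_H$ denotes the resulting automorphism of the based root datum, then $x\sigma_H=\tau$. By Lemma~\ref{lem-core}, if $w$ is minimal, then $x$ has minimal length in its $\sigma_H$-conjugacy class. Consider the map
\[
\iota\colon B_HxB_H\longrightarrow BwB,\qquad y\longmapsto y\dot v .
\]
It satisfies $\iota(byF(b)^{-1})=b\,\iota(y)\,\psi(b)^{-1}$ for $b\in B_H$. Pullback by $\iota$ therefore preserves weights, where $H$ is endowed with a central cocharacter. It sends $f_\chi$ to $f_\chi$.

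\subsection{Necessity of minimality}
The function $g$ below is a coordinate on the fibers in the reduction method of Deligne--Lusztig \cite[proof of Theorem~1.6]{DL}.

\begin{proposition}\label{prop-nec}
If $\ell(s_\alpha\cdot w)<\ell(w)$ for some $\alpha\in I$, then $\Ccal_{\zip,w}\neq\Ccal_{\pha,w}$.
\end{proposition}

\begin{proof}
Put $\alpha'=\theta\alpha$ and $\beta=-w\alpha'=-\tau\alpha$. The hypothesis means that $\alpha$ and $\beta$ are distinct elements of $N(w)$. Let $\mathsf a,\mathsf a'\colon U\to\GG_{\rm a}$ be the projections to $U_{-\alpha}$ and $U_{-\alpha'}$, normalized so that $\mathsf a'(\psi(\bar u))=\mathsf a(u)^q$. They are trivial on $U\cap{}^wU$ and on $U\cap{}^{w^{-1}}U$, respectively. So
\[
g(ut\dot wu')=\mathsf a(u)^q+\mathsf a'(u')
\]
is a well-defined nonzero regular function on $BwB$. It has weight $-q\alpha$.

Consider a curve $c\mapsto y\,u_{\alpha'}(c)\,b$, with $y\in Bs_\beta wB$ and $b\in B$. The first term of $g$ is constant on it, since $\alpha\neq\beta$. The second has a simple pole at $c=0$. Hence $g$ has at most a simple pole along $\overline{Bs_\beta wB}$.

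Choose $\nu\in X^*(T)_\QQ$ with value $1$ on $\alpha'^\vee$ and very large values on the other simple coroots, and put $\chi=-w\nu$. Then $\chi$ has value $1$ on $\beta^\vee$ and very large values on the coroots of the other elements of $N(w)$. For a suitable $M\geq1$, the function $f_{M\chi}\,g^M$ is thus regular on $\overline{BwB}$. Its weight $\lambda$ satisfies
\[
\langle\lambda,\epsilon_\beta\rangle=M(1-\langle\alpha,e\rangle),\qquad\text{where }e=q\epsilon_\beta=(1-q^{-1}\tau^{-1})^{-1}\alpha^\vee .
\]
For a Euclidean norm invariant under $W$ and $\sigma$, we have $|e-\alpha^\vee|=q^{-1}|e|<|e|$. This inequality is equivalent to $\langle\alpha,e\rangle>1$. So $\lambda\notin\Ccal_{\pha,w}$, by \eqref{eq-pha}.
\end{proof}

We will combine this with the following theorem of He, which builds on work of Geck--Pfeiffer and Geck--Kim--Pfeiffer.

\begin{theorem}[{\cite[Section~3]{He07}}]\label{thm-He}
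Every $w\in W$ can be brought to a minimal element of its orbit by a sequence of moves $v\mapsto s_\alpha\cdot v$ with $\alpha\in I$, none of which increases the length.
\end{theorem}

\section{The case of a central cocharacter}\label{sec-central}

In this section $L=G$. Thus $\theta=\sigma$, and $E'\simeq B$ acts by $y\mapsto by\varphi(b)^{-1}$. We fix $x\in W$ and put $\tau=x\sigma$. Then $x$ is minimal exactly when $\Phi^+$ is a minimal positive system. If $x=1$, invariant functions are constant by Lang's theorem, and the assertions below are trivial.

\subsection{Newton polytopes}
Fix a reduced word $x=s_1\cdots s_n$ and a nonzero invariant function $g$ on $BxB$. For cocharacters $\underline\delta=(\delta_1,\dots,\delta_n)$, put
\[
D(\underline\delta)=\deg_g([\delta_1][s_1]\cdots[\delta_n][s_n]).
\]
There are unique cocharacters $\eta_0,\dots,\eta_n$ with $\eta_j=\eta_{j-1}+\delta_j$ and $\eta_n=q\sigma\eta_0$. Define $c(\underline\delta)\in\QQ^n$ by $c_j=\langle\beta_j,\eta_j\rangle$. The linear map $c$ is surjective, even on tuples in the span of the coroots. Acting by $\eta_0(\zeta)$ gives
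\begin{equation}\label{eq-rescale}
g\big(\delta_1(\zeta)u_{\beta_1}(z_1)\cdots\delta_n(\zeta)u_{\beta_n}(z_n)\big)=g\big(\mathbf u(\zeta^{c_1}z_1,\dots,\zeta^{c_n}z_n)\big).
\end{equation}
Let $\Ncal(g)\subset\RR^n$ be the Newton polytope of the Laurent polynomial $g\circ\mathbf u$.

\begin{lemma}\label{lem-lead}
The functions $g\circ\mathbf u$ and $g|_{U_x\dot x}$ are nonzero. If the $\delta_j$ are all strictly dominant, or all strictly antidominant, then
\[
D(\underline\delta)=\max_{\nu\in\Ncal(g)}\langle\nu,c(\underline\delta)\rangle .
\]
\end{lemma}

\begin{proof}
Let $g_0(y_1,\dots,y_n)$ be the leading coefficient of \eqref{eq-laurent}, with $y_j\in Bs_jB$. It is invariant under $(y_j)\mapsto(a_jy_ja_{j+1}^{-1})$, where $a_j\in T$ and $a_{n+1}=\varphi(a_1)$.

Suppose that the $\delta_j$ are strictly dominant, and let $b\in U(k)$. Then $\delta_j(\zeta)b=b'\delta_j(\zeta)$, where $b'\in U(\Ocal)$ reduces to $1$. We can absorb $b'$ in $y_{j-1}$, or, if $j=1$, absorb $\varphi(b')$ in $y_n$. This does not change the leading coefficient. So $g_0$ is left $U$-invariant in each variable. In the antidominant case, the same argument shows that it is right $U$-invariant in each variable.

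In either case, $g_0$ is nonzero at some point $y_j=t_ju_{\beta_j}(z_j)$ with $t_j\in T$, by density. By Lang's theorem for $T$, we can choose the $a_j$ so as to make all $t_j$ equal to $1$. By \eqref{eq-rescale}, this proves that $g\circ\mathbf u\neq0$ and gives the formula for $D$.

In the antidominant case, $g_0$ is also nonzero on $\prod_jTU_{-\beta_j}\dot s_j$. So $g$ is nonzero on $TU_x\dot x$, and hence on $U_x\dot x$ by Lang's theorem.
\end{proof}

\begin{definition}
The element $x$ is \emph{centered} if $0\in\Ncal(g)$ for every reduced word of $x$ and every nonzero invariant function $g$ on $BxB$.
\end{definition}

\begin{lemma}\label{lem-centered}
Assume that $x$ is centered.
\begin{enumerate}[\rm(1)]
\item If $f\neq0$ has weight $\lambda$, then the Newton polytope of $f\circ\mathbf u$ contains $(\langle\lambda,\epsilon_{\alpha_j}\rangle)_j$.
\item Let $g\neq0$ be invariant, and let $x=x'x''$ with lengths adding. Then $\deg_g([x'][\delta][x''])\geq0$ for every cocharacter $\delta$.
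\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write a power of $f$ as $f_\chi g$ with $g$ invariant, and use \eqref{eq-eps} and \eqref{eq-monomial}. For (2), we may assume $x''\neq1$ by Lemma~\ref{lem-move}(2). Concatenate reduced words of $x'$ and $x''$. By \eqref{eq-rescale}, the degree is at least the maximum of a linear form on $\Ncal(g)$.
\end{proof}

\subsection{Half-turns}
\begin{definition}\label{def-half}
Let $K\subset\Delta$ be $\sigma$-stable. An element $x\in W_K$ is a \emph{half-turn of $K$} if, for some $e\geq1$,
\[
(x\sigma)^e=-1\ \text{ on }\Phi_K\qquad\text{and}\qquad e\,\ell(x)=|\Phi_K\cap\Phi^+| .
\]
A \emph{product of half-turns} is an element $x_1\cdots x_r$ with $r\geq0$, where $x_i$ is a half-turn of $K_i$ and the $K_i$ are pairwise disjoint.
\end{definition}

The sets $K_i$ need not be orthogonal to each other. Half-turns are among the roots of the full twist studied by Brou\'e--Michel \cite{BM}. A half-turn of $K$ is minimal in $W_K$. Indeed, for any positive system of $\Phi_K$, there is a sign change in every $e$ consecutive steps of each orbit.

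\begin{proposition}\label{prop-half}
A half-turn of $\Delta$ is centered.
\end{proposition}

\begin{proof}
Extend the word and the tuple $\underline\delta$ to all $j\in\ZZ$ by
\[
\beta_{j+n}=\sigma\beta_j,\qquad\delta_{j+n}=q\sigma\delta_j.
\]
If $\langle\beta_j,\delta_j\rangle\geq0$ for all $j$, then Lemma~\ref{lem-move} gives
\begin{equation}\label{eq-step}
D(\underline\delta)=D(\underline\delta'),\qquad\text{where }\delta'_{j+1}=s_j\delta_j .
\end{equation}
For each $j$, the element $s_j\cdots s_{j+en-1}\sigma^e$ is conjugate to $\tau^e$, so it acts by $-1$ on $\Phi$. Since $en=\ell(w_0)$, any $en$ consecutive letters form a reduced word of $w_0$. Moreover, $w_0=-\sigma^e$ on the span of the coroots.

Take the $\delta_j$ strictly dominant in this span. For $0\leq l<en$, the root $s_j\cdots s_{j+l-1}\beta_{j+l}$ is positive. So we can apply \eqref{eq-step} $en$ times in succession. The resulting tuple has $w_0\delta_j$ in position $j+en$, hence $-q^{-e}\delta_j$ in position $j$. Thus $D(\underline\delta)=q^{-e}D(-\underline\delta)$. By Lemma~\ref{lem-lead},
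\[
\max_{\nu\in\Ncal(g)}\langle\nu,c\rangle=-q^{-e}\min_{\nu\in\Ncal(g)}\langle\nu,c\rangle
\]
for all $c$ in a nonempty open subset of $\QQ^n$. On a smaller open subset, the maximum and the minimum are attained at fixed vertices $\nu^+$ and $\nu^-$. Then $\nu^+=-q^{-e}\nu^-$, so $0\in\Ncal(g)$.
\end{proof}

\begin{proposition}\label{prop-glue}
A minimal element that is a product of half-turns is centered.
\end{proposition}

\begin{proof}
Write $x=x_1\cdots x_r$ as in Definition~\ref{def-half}. Consider the following property of a word: if a letter from $K_i$ and a letter from $K_{i'}$ do not commute, and $i<i'$, then the former comes first. It is preserved by braid moves, since a move of length at least $3$ can then involve only one $K_i$. So every reduced word of $x$ can be turned into a concatenation of reduced words of the $x_i$ by exchanging commuting letters. Such exchanges only permute the variables of $\mathbf u$. We may thus assume that the word is a concatenation. Let $S_i\subset\{1,\dots,n\}$ be the interval occupied by $x_i$.

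Fix $i$, and put $B_i=B\cap L_{K_i}$. Let $\mathbf u'$ and $\mathbf u''$ be the products of the factors of $\mathbf u$ before and after $S_i$. For a function $f$ of weight $\lambda$ on $BxB$, expand
\[
f(\mathbf u'\,y\,\mathbf u'')=\sum_\nu f^{(\nu)}(y)\prod_{j\notin S_i}z_j^{\nu_j},\qquad y\in B_ix_iB_i .
\]
If $\beta\in\Delta\setminus K_i$, then $U_\beta$ commutes with $U\cap L_{K_i}$, because no root has coefficients of both signs. So each $f^{(\nu)}$ is invariant under $U\cap L_{K_i}$. Letting $T$ act, we find that $f^{(\nu)}$ has weight
\begin{equation}\label{eq-weight}
\lambda-\sum_{j<S_i}\nu_j\beta_j-q\sum_{j>S_i}\nu_j\sigma^{-1}\beta_j .
\end{equation}

For $l\in S_i$, let $\epsilon_l$ be the vector \eqref{eq-eps} for the group $L_{K_i}$, the element $x_i$ and the inversion of $x_i$ indexed by $l$. By Lemma~\ref{lem-pos}(3), it is a nonzero, nonnegative combination of $K_i^\vee$. Hence the numbers
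\[
m_{lj}=-\langle\beta_j,\epsilon_l\rangle\quad(j<S_i),\qquad m_{lj}=-q\langle\sigma^{-1}\beta_j,\epsilon_l\rangle\quad(j>S_i)
\]
are nonnegative. Define a linear map $p_i\colon\RR^n\to\RR^n$ by keeping the coordinates outside $S_i$ and setting
\[
p_i(\nu)_l=\sum_{j\notin S_i}m_{lj}\nu_j\qquad\text{for }l\in S_i.
\]
The element $x_i$ is centered in $L_{K_i}$, by Proposition~\ref{prop-half}. We apply Lemma~\ref{lem-centered}(1) to the nonzero functions $f^{(\nu)}$, for two choices of $f$.

First take $f=g$, a nonzero invariant function. By \eqref{eq-weight}, we obtain
\[
p_i(\Ncal(g))\subset\Ncal(g).
\]
Next take $f=f_\chi$, where $\lambda=h_x(\chi)$ is strictly dominant. By \eqref{eq-monomial}, $f_\chi\circ\mathbf u$ is a monomial. Its exponents $d_j$ are positive by Lemma~\ref{lem-pos}(3), since $x$ is minimal. We obtain
\begin{equation}\label{eq-contract}
d_l=\langle\lambda,\epsilon_l\rangle+\sum_{j\notin S_i}m_{lj}d_j>\sum_{j\notin S_i}m_{lj}d_j\qquad\text{for }l\in S_i .
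\end{equation}

Put $\|\nu\|=\max_j|\nu_j|/d_j$. By \eqref{eq-contract}, there is a constant $\rho<1$ with $|p_i(\nu)_l|/d_l\leq\rho\|\nu\|$ for all $i$ and all $l\in S_i$. So $p_r\circ\dots\circ p_1$ has norm at most $\rho$. It preserves the nonempty compact set $\Ncal(g)$, which must therefore contain $0$.
\end{proof}

\subsection{Dominant weights}
The next result holds for all minimal elements, and it is used only for Theorem~\ref{thm3}. Following a path of chambers to produce cyclic shifts is an idea of He--Nie \cite{HN}.

\begin{proposition}\label{prop-dom}
Let $x$ be minimal, let $\lambda$ be dominant, and put $\chi=h_x^{-1}(\lambda)$. There is a positive system $\Psi\supset N(x)$ such that $\chi$ is $\Psi$-dominant and $d_g(\delta)\geq0$ for every nonzero invariant $g$ and every $\Psi$-dominant cocharacter $\delta$.
\end{proposition}

\begin{proof}
We first show that $d_g(\eta)\geq0$ when $\eta$ is antidominant. Put $\eta'=(1-q^{-1}\tau^{-1})^{-1}\eta$. For $y\in U_x$, acting by $(\eta'-\eta)(\zeta)$ gives
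\[
g(\eta(\zeta)y\dot x)=g(\eta'(\zeta)y\eta'(\zeta)^{-1}\dot x).
\]
By Lemma~\ref{lem-pos}(3), $\langle-\alpha,\eta'\rangle\geq0$ for all $\alpha\in N(x)$. So only nonnegative powers of $\zeta$ occur on the right. This expression is nonzero by Lemma~\ref{lem-lead}, and the claim follows.

Next, let $\beta\in\Delta\cap N(x)$ and $s=s_\beta$. Write $x=sx'$, and assume that $x'\sigma(s)$ has the same length as $x$. The formula
\[
g'(y\varphi(a))=g(ay)^q,\qquad a\in BsB,\quad y\in Bx'B,
\]
defines a nonzero invariant function on $Bx'\sigma(s)B$. Indeed, the right side is a regular function of $(y,\varphi(a))$, and it descends to the product by the invariance of $g$. By Lemma~\ref{lem-move}(1),
\begin{equation}\label{eq-shift}
d_{g'}(s\eta)=q\,d_g(\eta)\qquad\text{if }\langle\beta,\eta\rangle\geq0 .
\end{equation}

There are finitely many positive systems, so it suffices to prove the proposition for a dense set of real dominant $\lambda$. Consider the path $\lambda_t=(1-t\tau)^{-1}\lambda$ for $0\leq t\leq1/q$. By Sard's theorem, we may assume that its endpoints are regular and that it crosses the walls transversally, one at a time. All chambers along the path are minimal, by Lemma~\ref{lem-pos}(1).

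Suppose that the wall of $\beta\in\Phi^+$ is crossed at time $t$. By \eqref{eq-rolle}, $\langle\lambda_t,\tau^{-1}\beta^\vee\rangle<0$. So $\beta$ is a simple root and an inversion for the adjacent chamber on the positive side of the wall. Apply Lemma~\ref{lem-pos}(2) to that chamber and to the weight $\lambda_t$. We get
\[
\frac{d}{dt}\langle\lambda_t,\beta^\vee\rangle=\langle(1-t\tau)^{-1}\lambda_t,\tau^{-1}\beta^\vee\rangle\leq0 .
\]
Hence each wall is crossed at most once, and from its positive side.

Let $\Psi$ be the positive system of $\chi=-q^{-1}\tau\lambda_{1/q}$. It contains $N(x)$ by Lemma~\ref{lem-pos}(2). Let $\delta$ be $\Psi$-dominant, and put $\eta=\tau^{-1}\delta$. By \eqref{eq-period}, it suffices to show that $d_g(\eta)\geq0$. Now $\eta$ is antidominant for the chamber of $\lambda_{1/q}$. So $\langle\beta,\eta\rangle\geq0$ for every $\beta\in\Phi^+$ whose wall is crossed. At each crossing, we conjugate the current chamber to the dominant one and apply \eqref{eq-shift}. After the last crossing, we have a minimal element and an antidominant cocharacter. The first paragraph then applies.
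\end{proof}

\section{Main results}\label{sec-main}

We return to an arbitrary pair $(G,\mu)$, with the notation of Section~\ref{sec-core}.

\subsection{Restriction to the core}
\begin{proposition}\label{prop-res}
Let $w$ be minimal, and let $g$ be a nonzero invariant function on $BwB$. Then $g\circ\iota\neq0$ and $d_g(\gamma)=0$.
\end{proposition}

\begin{proof}
Let $R^\pm$ be the unipotent group whose roots $\beta$ satisfy $\pm\langle\beta,\gamma\rangle>0$, and put $P_\gamma=HR^-$. Put $B'={}^wB$ and $B'_H=B'\cap H$. By Lemma~\ref{lem-core}(1),
\begin{equation}\label{eq-incl}
U_w\subset P_\gamma\qquad\text{and}\qquad B'\cap R^-\subset B .
\end{equation}
Define $\tilde g(y)=g(y\dot w)$ for $y\in BB'$. The map $\psi_w=\inn(\dot w)\circ\psi$ sends $U_\beta$ to $U_{\tau\beta}$ for $\beta\in\Phi_I$, raising the coordinate to the $q$-th power up to a constant. We have $\tilde g(ay)=\tilde g(yb)$ whenever $a\in B$ and $b\in B'$ has Levi component $\psi_w(\bar a)$ in ${}^wL_J$. Suppose that $g\circ\iota=0$, that is, $\tilde g$ vanishes on $B_HB'_H$. We show in two steps that $g=0$.

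\emph{Step 1: $\tilde g$ vanishes on $Y=(B\cap P_\gamma)(B'\cap P_\gamma)$.} By \eqref{eq-incl}, $Y=(B\cap R^-)B_HB'_H$. For $d>0$, let $R^-_d$ be the normal subgroup of $P_\gamma$ generated by the $U_\beta$ with $\langle\beta,\gamma\rangle\leq-d$. If $r\in B\cap R_d^-$, then $\psi_w(\bar r)\in B'\cap R^-_{d/\varepsilon}$ by \eqref{eq-scale}. For $h\in B_H$ and $h'\in B'_H$, we use \eqref{eq-incl} again to write
\[
\tilde g(rhh')=\tilde g(hh'\psi_w(\bar r))=\tilde g(r_1hh')\qquad\text{with }r_1\in B\cap R^-_{d/\varepsilon}.
\]
After finitely many repetitions, the first factor becomes trivial.

\emph{Step 2: $\tilde g=0$.} For rational $c>0$, let $R_c^+\subset R^+(\Ocal)$ be the subgroup on which the coordinate of each root $\beta$ has degree at most $-c\langle\beta,\gamma\rangle$. Then $P_\gamma(\Ocal)R_c^+$ is a group, namely the intersection of $G(\Ocal)$ with its conjugate by $(-c\gamma)(\zeta)$. Put
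\[
Y_c=B(\Ocal)B'(\Ocal)\cap P_\gamma(\Ocal)R_c^+ .
\]
Since $U_w\subset P_\gamma$, the set $Y_c$ consists of the products $yr$ with
\[
y\in(B\cap P_\gamma)(\Ocal)\,(B'\cap P_\gamma)(\Ocal),\qquad r\in B'(\Ocal)\cap R^+_c.
\]
By Step 1, $\sup_{Y_c}\deg\tilde g$ tends to $-\infty$ as $c\to\infty$.

By \eqref{eq-scale}, the Levi component of such an $r$ is $\psi_w(a)$ for some $a\in(B\cap L)(\Ocal)\cap R^+_{c/(q\varepsilon)}$. Then $\tilde g(yr)=\tilde g(ay)$ and $ay\in Y_{c/(q\varepsilon)}$. Thus
\[
\tilde g(Y_c)\subset\tilde g(Y_{c/(q\varepsilon)}).
\]
As $q\varepsilon<1$, iteration shows that $\tilde g$ vanishes on $Y_1$. This set is Zariski dense in $(BB')_\Omega$, so $g=0$. We have proved that restriction to the core is injective on invariant functions.

It remains to compute $d_g(\gamma)$. Let $a\in k^\times$. As $\mu$ is central in $L$, the function $y\mapsto g(\mu(a)y)$ is invariant. The cocharacter $\kappa=(1-q\tau)^{-1}\mu$ is central in $H$. So $(\kappa,\psi\circ\kappa)$ acts on the image of $\iota$ as left multiplication by $\mu$, after clearing denominators. Hence $g(\mu(a)y)=g(y)$ on this image, and everywhere by injectivity. Since $\gamma=\mu+\varepsilon\tau^{-1}\gamma$, formula \eqref{eq-period} now gives
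\[
d_g(\gamma)=\varepsilon\,d_g(\tau^{-1}\gamma)=q\varepsilon\,d_g(\gamma).
\]
Therefore $d_g(\gamma)=0$.
\end{proof}

\begin{proposition}\label{prop-ineq}
Let $w$ be minimal. Let $g\neq0$ be invariant, and assume that $f=f_\chi g$ is regular on $\overline{BwB}$. For each $\alpha\in N(w)\setminus\Phi_0$, there is a factorization $x=x'x''$ in $W_0$, with lengths adding, such that
\[
\langle\alpha,\gamma\rangle\,\langle\chi,\alpha^\vee\rangle\ \geq\ \deg_{g\circ\iota}\big([x'][x'^{-1}s_\alpha\gamma][x'']\big).
\]
Here the lengths and the double cosets are taken in $H$.
\end{proposition}

\begin{proof}
Write $w=w'sw''$ with lengths adding, where $s=s_\beta$ is simple and $\alpha=w'\beta$. Put $\delta=w'^{-1}\gamma$. Then $\langle\beta,\delta\rangle>0$, by Lemma~\ref{lem-core}(1). We claim that
\begin{equation}\label{eq-reflect}
\deg_f([w'][s\delta][sw''])\ \leq\ \deg_f([w'][\delta][sw'']).
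\end{equation}
Call the right side $e$, and let $P_s=\overline{BsB}$. Since $f$ is regular on $\overline{BwB}$, the coefficients of
\[
f(y'\,p\,\delta(\zeta)\,p'\,y''),\qquad y'\in Bw'B,\quad p,p'\in P_s,\quad y''\in Bw''B,
\]
are regular functions. For $p=1$ the degree is at most $e$, because $BsB$ is dense in $P_s$. For $p\in BU_\beta$ we have $p\,\delta(\zeta)\in B\delta(\zeta)P_s(\Ocal)$, so the same bound holds. By density, it holds for all $p\in P_s$. Taking $p=\dot s$ proves \eqref{eq-reflect}.

For any cocharacter $\delta'$, the function $f_\chi$ has constant degree $\langle\chi,w'\delta'\rangle$ on $[w'][\delta'][sw'']$. Moreover, $[w'][\delta][sw'']=[\gamma][w]$ by Lemma~\ref{lem-move}(1). So $e=\langle\chi,\gamma\rangle$, by Proposition~\ref{prop-res}. Since $w's\delta=s_\alpha\gamma=\gamma-\langle\alpha,\gamma\rangle\alpha^\vee$, inequality \eqref{eq-reflect} becomes
\[
\langle\alpha,\gamma\rangle\,\langle\chi,\alpha^\vee\rangle\ \geq\ \deg_g([w'][s\delta][sw'']).
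\]

Define $x'\in W_0$ by ${}^{x'}B_H={}^{w'}B\cap H$. Its inversion set $N(w')\cap\Phi_0$ is contained in that of $x$. So $x=x'x''$ with lengths adding. Finally,
\[
[w'][s\delta][sw'']=B(\Ocal)\cdot{}^{w'}\!B(\Ocal)\cdot(s_\alpha\gamma)(\zeta)\cdot{}^{w'}\!B(\Ocal)\cdot{}^{w}\!B(\Ocal)\cdot\dot w .
\]
Intersecting the four Borel subgroups with $H$ gives the subset $\iota([x'][x'^{-1}s_\alpha\gamma][x''])$. The result follows.
\end{proof}

\subsection{The cone of a minimal stratum}
\begin{theorem}\label{thm-centered}
If $w$ is minimal and its core is centered, then $w$ has the Hasse property.
\end{theorem}

\begin{proof}
Let $f\neq0$ be regular on $\overline{BwB}$, of weight $\lambda$. After replacing $f$ by a power, we can write $\lambda=h_w(\chi)$ and $f=f_\chi g$, with $g$ invariant. By \eqref{eq-pha}, we must show that $\langle\chi,\alpha^\vee\rangle\geq0$ for all $\alpha\in N(w)$.

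By Proposition~\ref{prop-res}, $f\circ\iota$ is nonzero. It is regular on $\overline{B_HxB_H}$. So, for a reduced word of $x$, the function $f\circ\iota\circ\mathbf u$ is a polynomial. Lemma~\ref{lem-centered}(1) then gives the inequality for $\alpha\in N(w)\cap\Phi_0$. For the other $\alpha$, it follows from Proposition~\ref{prop-ineq} and Lemma~\ref{lem-centered}(2).
\end{proof}

\begin{theorem}\label{thm-dominant}
Let $w$ be minimal, and assume that $N(w)\setminus\Phi_0$ is stable under $W_0$. Then
\[
\Ccal_{\zip,w}\cap X^*_{+,I}(T)\subset\Ccal_{\pha,w}.
\]
Every orbit contains such an element $w$.
\end{theorem}

\begin{proof}
The last assertion is Lemma~\ref{lem-core}(2). Let $f=f_\chi g$ be as in the previous proof, with $\lambda$ now $I$-dominant. For $\alpha\in N(w)\cap\Phi_0$, we have $\langle\chi,\alpha^\vee\rangle\geq0$ by Lemma~\ref{lem-pos}(3).

Let $\alpha\in N(w)\setminus\Phi_0$, and let $\Psi\subset\Phi_0$ be given by Proposition~\ref{prop-dom} for $H$, $x$ and $\lambda$. Choose $\alpha'\in W_0\alpha$ such that $-\alpha'^\vee$ is $\Psi$-dominant. Then $\alpha'\in N(w)\setminus\Phi_0$, and $\langle\chi,\alpha^\vee\rangle\geq\langle\chi,\alpha'^\vee\rangle$ because $\chi$ is $\Psi$-dominant. The cocharacter $s_{\alpha'}\gamma$ is $\Psi$-dominant, and $\Psi$ contains the inversions of $x$. By Lemma~\ref{lem-move}(1), the lower bound of Proposition~\ref{prop-ineq} for $\alpha'$ therefore equals $d_{g\circ\iota}(s_{\alpha'}\gamma)$. This is nonnegative by Proposition~\ref{prop-dom}.
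\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}
\begin{proof}[Proof of Theorem~\ref{thm2}]
Part (1) is Proposition~\ref{prop-nec}. Part (2) follows from Lemma~\ref{lem-core}(1), Proposition~\ref{prop-glue} and Theorem~\ref{thm-centered}.

In (3), both $\alpha$ and $-\tau\alpha$ lie in $N(w)$ for each $\alpha\in I$. If they differ for some $\alpha$, then $\ell(s_\alpha\cdot w)=\ell(w)-2$, and (1) applies. Otherwise $\tau=-1$ on $\Phi_I$. Then $w$ is fixed by $W_I$, so it is minimal. Moreover $H=L$, and the core $w_{0,I}$ is a half-turn with $e=1$. So (2) applies.
\end{proof}

\begin{lemma}\label{lem-types}
Under assumption {\rm(a)} or {\rm(b)} of Theorem~\ref{thm1}, the core of every minimal element is a product of half-turns.
\end{lemma}

\begin{proof}
Call an element of $W_0$ \emph{partial Coxeter} if it is a product of simple reflections from distinct $\sigma_H$-orbits. An orbit of simple roots has type $A_1^r$ or $A_2^r$. Each of its simple reflections is a half-turn of the orbit, with $e=r$ or $e=3r$, respectively. So partial Coxeter elements are products of half-turns.

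Let $V$ be the real span of $\Phi_0$, and let $o(x)$ be the number of orbits meeting the support of $x$. Then
\[
\ell(x)\geq o(x)\geq\dim V^{\sigma_H}-\dim V^{x\sigma_H},
\]
with equalities for partial Coxeter elements. The right side depends only on the twisted conjugacy class. So if a class contains a partial Coxeter element, all its minimal elements are partial Coxeter.

We may treat each $\sigma_H$-orbit of irreducible components of $\Phi_0$ separately. Let $\Sigma$ be a component whose orbit has $r$ elements. Define $\bar x\in W(\Sigma)$ by $(x\sigma_H)^r=\bar x\sigma_H^r$ on $\Sigma$. On this orbit, $x\mapsto\bar x$ induces a bijection between $\sigma_H$-conjugacy classes and $\sigma_H^r$-conjugacy classes of $W(\Sigma)$. Its inverse is induced by the inclusion of $W(\Sigma)$. If the class of $\bar x$ contains a partial Coxeter element, then $x$ is therefore partial Coxeter. If $\bar x\sigma_H^r=-1$, then $\bar x$ is the longest element of $W(\Sigma)$. Since $\ell(\bar x)\leq\ell(x)$ always holds, minimality gives $\ell(x)=\ell(\bar x)$, and $x$ is a half-turn with $e=r$.

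We check that no other case occurs. Under (a), $\tau^r$ acts on the factor of $\Phi$ containing $\Sigma$ by a permutation of coordinates. So it acts on $\Sigma$ through $W(\Sigma)$, and $\sigma_H^r$ is trivial on $\Sigma$. Every class of a symmetric group contains a partial Coxeter element. Under (b), the additional types are ${}^2A_2$, ${}^2A_3$ and $B_2$. The classes in the first are represented by $1,s_1,w_0$. In the other two, they are represented by $1,s_1,s_2,s_1s_2,w_0$. In all three types, $w_0\sigma_H^r=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $w$ is not minimal. By Theorem~\ref{thm-He}, some cyclic shift of $w$ satisfies the hypothesis of Proposition~\ref{prop-nec}. This proves (i)$\Rightarrow$(ii) for all $(G,\mu)$.

If $w$ is minimal, so are its cyclic shifts. They have the Hasse property by Lemma~\ref{lem-types} and Theorem~\ref{thm2}(2). The inequalities follow from \eqref{eq-pha}, since $(1-q\tau)^{-1}=(1-q^m)^{-1}\sum_{i=0}^{m-1}q^i\tau^i$.
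\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Levi subgroups of semisimple rank one}
If $I=\{\alpha_1\}$, each orbit has at most two elements. Theorems~\ref{thm1} and~\ref{thm2}(1) then show that $w$ has the Hasse property if and only if it is minimal. For $G=\mathrm{GL}_3$ and signature $(2,1)$, the action is $w\mapsto s_1ws_2$, and the only element without the property is $s_1s_2$. For $G=\mathrm{Sp}_4$ with the Siegel parabolic, the action is $w\mapsto s_1ws_1$, and the only such element is $s_1s_2s_1$. Both data satisfy the conditions in \eqref{eq-IK}. So the Hasse property of $w_0$ does not pass to all smaller strata.

\subsection{The symplectic group}
Let $G=\mathrm{Sp}_{2n}$ with the Siegel parabolic, for any $n\geq2$. Identify $X^*(T)$ with $\ZZ^n$ and $W_I$ with the symmetric group on $n$ letters. Let $c\in W_I$ be a Coxeter element, and put $w=cw_{0,I}w_0$. Then $\tau_w=c$, the element $w$ is minimal with core $c$, and $N(w)=N(c)\cup(\Phi^+\setminus\Phi_I)$. For $\lambda=(a_1,\dots,a_n)$, put
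\[
A_j(\lambda)=\sum_{i=0}^{n-1}q^ia_{c^i(j)} .
\]
By Theorem~\ref{thm2}(2),
\[
\Ccal_{\zip,w}=\big\{\lambda\ \big|\ A_j(\lambda)\leq0\text{ for all }j,\ \text{ and }A_j(\lambda)\leq A_{j'}(\lambda)\text{ whenever }e_j-e_{j'}\in N(c)\big\}.
\]
In particular, an automorphic form on $\GZip^\mu$ whose weight violates one of these inequalities vanishes on $\Fcal_w$. For $n=2$ we have $w=w_0$, and we recover the known zip cone, defined by $a_1\geq a_2$ and $qa_1+a_2\leq0$.

\end{document}
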